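# A Short Proof for Locally Private Heavy Hitters

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof of the theorem of Bassily, Nissim, Stemmer and Thakurta [NIPS 2017] that heavy hitters can be found under local differential privacy with optimal worst-case error, server time $\tilde O(n)$, server memory $\tilde O(\sqrt n)$ and user time $\tilde O(1)$. A single protocol, in which each user sends one bit, meets the guarantees of both of their algorithms. The simplification comes from replacing the median of the sketch's counters by the sum of their smaller half. This estimate is a minimum of sums that have one independent term per user, so the random partition of the users needs no analysis of its own. The accuracy proof consists of one lemma and one induction. It uses no Poisson approximation, martingales or error-correcting codes.

## 1 Introduction

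We consider the problem of finding the frequent items in a population without trusting the party that collects the data. Each of $n$ users holds an item from a domain of size $d$ and sends a randomized, $\epsilon$-differentially private report to a server. With probability at least $1-\beta$, the server should list every item whose frequency exceeds a detection threshold, and estimate the frequencies of the listed items. The domain is typically far too large to enumerate.

**Heavy hitters in the local model.** Bassily and Smith [2] showed that the best possible error for constant $\beta$ is $\Theta(\sqrt{n\log d}/\epsilon)$. Bassily, Nissim, Stemmer and Thakurta [1] attained it with server time $\tilde O(n)$, server memory $\tilde O(\sqrt n)$, user time $\tilde O(1)$ and $O(1)$ bits per user. Their main result concerns two protocols, both of which estimate the listed frequencies to within $O(\sqrt{n\log(n/\beta)}/\epsilon)$.

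- **(A)** For some $\eta=O(\sqrt{n\log(n/\beta)\log d}/\epsilon)$, TreeHist lists every item of frequency above $3\eta$ and no item of frequency below $\eta$ [1, Theorems 3.1 and 3.2].
- **(B)** Bitstogram lists $\tilde O(\sqrt n)$ items, including all those whose frequency exceeds a threshold of $O(\sqrt{n\log(d/\beta)\log(1/\beta)}/\epsilon)$ [1, Lemma 3.4].

Two later works improve these bounds. Bun, Nelson and Stemmer [3] obtain the optimal dependence on $\beta$, using the expander sketch of Larsen et al. [6] and the frequency oracle of [1]. The work closest to ours, and the simplest earlier proof that we know, is that of Wu and Wirth [12]. Their protocol HadaHeavy avoids codes by searching a prefix tree of large degree. Wang, Li and Jha [10] had earlier proposed extending prefixes by many bits at a time.

**The difficulty in earlier proofs.** The frequency oracles of [1, 12] divide the users at random among the rows of a sketch and return the median of the rows' estimates. One must then show that most rows are accurate, although the rows are dependent. In [1] this is done by a sequence of good events and Poisson approximation. In [12] the error of a row is split into three parts and four sets of good rows are intersected, two of which are controlled by martingale inequalities.

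**Our contributions.** We prove (A) and (B), with the same resource bounds, for one protocol that we call HalfHist. The proof never asks how many users a row received, whether they form a representative sample, or whether the row's estimate is accurate. Its only concentration bound is Bernstein's inequality, used once. No separate estimation phase is needed.

| Protocol | Detection threshold | Main tools of the analysis |
|---|---|---|
| TreeHist [1] | $\sqrt{\log d\,\log(n/\beta)}$ | Poisson approximation |
| Bitstogram [1] | $\sqrt{\log(d/\beta)\log(1/\beta)}$ | Poisson approximation, codes |
| PrivateExpanderSketch [3] | $\sqrt{\log(d/\beta)}$ | The oracle of [1], codes, expanders, clustering |
| HadaHeavy [12] | $\sqrt{\log d\,\big(1+\frac{\log(1/\beta)}{\log n}\big)}$ | Martingale inequalities |
| HalfHist | $\sqrt{\log d\,\big(1+\frac{\log(1/\beta)}{\log n}\big)}$ | Markov's and Bernstein's inequalities |

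Table 1: Thresholds for $d\ge n$, in units of $\sqrt n/\epsilon$ and up to constant factors.

What is new here is the proof. The threshold is that of [12], and the bound of [3] remains stronger when $d$ and $1/\beta$ are both superpolynomial in $n$.

**Elements of the construction.** We take the one-bit Hadamard report of a hashed prefix from [1], and the wide prefix tree from [10, 12]. We change the way the sketch is read. A query looks up $2t$ counters, one in each row, and adds the $t$ smallest. Equivalently, it takes the minimum, over all sets $J$ of $t$ rows, of the sum over $J$.

Once the hash functions are fixed, each such sum has one independent term per user. Its tail is small enough for a union bound over all $J$. Hash collisions only raise its expectation, so no $J$ gives a value that is much too small. One set $J$ with few collisions then suffices to make the minimum accurate.

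Taking a minimum to remove one-sided collision error is the idea of the Count-Min sketch [4]; other statistics of its counters are studied in [8]. A union bound over sets of cells is also how the Bretagnolle–Huber–Carol inequality for multinomial vectors is proved (see [9]).

## 2 Background and Preliminaries

### 2.1 Definitions and Notation

User $i\in[n]$ holds an item $v_i\in[d]$, where $n,d\ge2$. The items are arbitrary and fixed. We assume $\epsilon>0$ and $0<\beta<1$. Logarithms are to base 2, and $\tilde O$ hides factors polylogarithmic in $n$, $d$ and $1/\beta$.

**Prefixes and frequencies:** Items will be written as strings of length $L$ over an alphabet $\Sigma$, and $v[1:\ell]$ denotes the first $\ell$ symbols of $v$. The frequency of $u\in\Sigma^\ell$ is
$$f(u)=|\{i\in[n]: v_i[1:\ell]=u\}|.$$
The children of $u$ are the strings $u\sigma$ with $\sigma\in\Sigma$. A child is never more frequent than its parent. The empty string $\perp$ has frequency $n$.

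### 2.2 Local Differential Privacy

We need only the non-interactive case of the local model [5].

**Definition 2.1.** *A protocol in which each user sends one report is $\epsilon$-locally differentially private ($\epsilon$-LDP) if, for every value of the public randomness, changing a user's item changes the probability of each of her possible reports by a factor of at most $e^\epsilon$.*

Randomized response [11] maps $x\in\{\pm1\}$ to $y=x$ with probability $e^\epsilon/(e^\epsilon+1)$, and to $y=-x$ otherwise. Thus $\mathbb E[y]=x/a_\epsilon$, where
$$a_\epsilon=\frac{e^\epsilon+1}{e^\epsilon-1},\qquad 1\le a_\epsilon\le 1+\frac2\epsilon .$$

### 2.3 Hashing and Hadamard Transform

Let $m$ be a power of two, and identify $[m]$ with $\{0,1\}^{\log m}$.

**Hashing:** A random function $h:\{0,1\}^k\to[m]$ is *universal* if $\Pr[h(x)=h(x')]\le 1/m$ whenever $x\ne x'$. There is such a function that is described by $O(k+\log m)$ bits and evaluated in $O(k\log m)$ bit operations (Appendix A).

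**Hadamard transform:** For $r,c\in[m]$ let $W_{r,c}=(-1)^{\langle r,c\rangle}$. If $r$ is uniform, then
$$\mathbb E_r[W_{r,c}W_{r,c'}]=\mathbf 1[c=c']. \tag{1}$$
The fast Hadamard transform multiplies a vector by $W$ in place, with $O(m\log m)$ additions and subtractions.

### 2.4 Tools from Probability

We use the following form of Bernstein's inequality. Its short proof is recalled in Appendix A.

**Lemma 2.2.** *Let $Y=Y_1+\dots+Y_n$, where the $Y_i$ are independent, $|Y_i|\le1$, and $\sum_i\mathbb E[Y_i^2]\le V$. For $0<\alpha\le 2V$,*
$$\Pr\big[|Y-\mathbb E Y|\ge \alpha\big]\le 2e^{-\alpha^2/(4V)}.$$

## 3 Our Algorithm

This section fixes the parameters, states the guarantees, and derives (A) and (B) from them. Section 4 contains the algorithms and the proofs.

### 3.1 The HalfHist Protocol

Each user reports one bit about a randomly chosen prefix of her item. The server descends the prefix tree and keeps the nodes whose estimated frequency is large.

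**Global parameters:** Let
$$N=\min\{n,d\},\qquad b=\left\lceil \frac{\log N}2\right\rceil,\qquad L=\left\lceil \frac{\log d}{b}\right\rceil,\qquad t=\left\lceil\log\frac{N^3}{\beta}\right\rceil .$$
The alphabet is $\Sigma=\{0,1\}^b$, so $|\Sigma|\le\min\{N,2\sqrt N\}$ and $|\Sigma|^L\ge d$. Let $m$ be the power of two in $[16\sqrt n,32\sqrt n)$. The threshold parameter $\eta$ may be any number satisfying
$$\eta\ \ge\ \eta_0:=10a_\epsilon\sqrt{ntL}.$$

**Public randomness:** All of the following are drawn independently.

- Universal hash functions $h_1,\dots,h_{2t}:\{0,1\}^{bL}\to[m]$. Shorter strings are padded with zeros before hashing.
- For each user $i$, a uniform row $j_i\in[2t]$ and a uniform index $r_i\in[m]$.
- For each user $i$, a level $\ell_i\in[L]$, equal to the minimum of $L$ and a uniform element of $[2L]$.

Writing $p_\ell=\Pr[\ell_i=\ell]$, we have
$$p_\ell\ge\frac1{2L}\quad\text{for all }\ell,\qquad p_L\ge\frac12. \tag{2}$$
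The extra weight on the last level makes the final estimates more accurate. As in [1], the triple $(\ell_i,j_i,r_i)$ is available to both user $i$ and the server, and is not charged to communication or server memory.

### 3.2 Privacy and Utility Guarantees

**Theorem 3.1.** *HalfHist is non-interactive and $\epsilon$-LDP. Each user sends one bit, using time $O(\log n\log d)$ and $O(\log n+\log d)$ bits of memory. The server reads the reports once, in any order. In every execution it uses time $\tilde O(n)$ and memory $\tilde O(\sqrt n)$, and lists at most $n/\eta\le\sqrt n$ items.*

**Theorem 3.2.** *With probability at least $1-\beta$, all of the following hold for the output of HalfHist:*

1. *Every item of frequency at least $3\eta$ is listed.*
2. *Every listed item has frequency at least $\eta$.*
3. *Every listed estimate is within $10a_\epsilon\sqrt{nt}$ of the true frequency.*

**Recovering the results of [1].** Let $\epsilon\le1$, so that $a_\epsilon\le3/\epsilon$. (This is assumed in [1] for Bitstogram, and the analysis of TreeHist likewise uses $a_\epsilon=O(1/\epsilon)$.) Since $1\le\log N\le\log d$, we have $t\le4\log(N/\beta)$ and $L\le 3\log d/\log N$. Hence the error in item 3 is at most $60\sqrt{n\log(n/\beta)}/\epsilon$, and
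$$\eta_0\le\frac{104}{\epsilon}\sqrt{n\log d\left(1+\frac{\log(1/\beta)}{\log N}\right)} .$$

The factor in parentheses is at most $\log(n/\beta)$. This gives (A), and even allows the explicit choice $\eta=147\sqrt{n\log(n/\beta)\log d}/\epsilon$ of [1, Theorem 5.2].

The same factor is at most $2\log(1/\beta)$ under the usual convention $\beta\le1/2$. Taking $\eta=\eta_0$ gives (B). For constant $\beta$, estimating unlisted items by zero gives the optimal worst-case error $O(\sqrt{n\log d}/\epsilon)$. Finally, Theorem 3.1 gives every resource bound in [1, Table 1].

## 4 Locally Private Heavy Hitters via Half Sums: The HalfHist Protocol

If $\eta>n$, the protocol ignores the data and returns the empty list, which satisfies both theorems. From now on assume $\eta\le n$. Then $100tL\le n$. Together with $L\le\lceil\log d\rceil\le d$ and (2), this gives
$$L\le N,\qquad np_\ell\ge 9t\quad\text{for all }\ell. \tag{3}$$

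### 4.1 A Local Randomizer: Report

---
**Algorithm 1** Report

**Input:** The item $v_i$ of user $i$.

1. Compute $c_i=h_{j_i}(v_i[1:\ell_i])$.
2. Apply randomized response to $W_{r_i,c_i}$, and send the resulting bit $y_i$.

---

### 4.2 A Frequency Oracle: HalfSum

For each level $\ell\in[L]$, row $j\in[2t]$ and cell $c\in[m]$, the server computes the counter
$$T_{\ell,j}[c]=\sum_{i:\ (\ell_i,j_i)=(\ell,j)} y_i\,W_{r_i,c}.$$

---
**Algorithm 2** HalfSum

**Input:** A string $u\in\Sigma^\ell$, where $\ell\in[L]$.

1. Look up the $2t$ counters $T_{\ell,j}[h_j(u)]$, $j\in[2t]$.
2. Add the $t$ smallest, multiply by $2a_\epsilon/p_\ell$, and return the result as $\hat f(u)$.

---

### 4.3 Succinct Histogram via Tree Search: HalfHist

---
**Algorithm 3** HalfHist

1. Collect the reports and compute the counters. Set $S_0=\{\perp\}$.
2. For $\ell=1,\dots,L$, go through the children $u$ of the strings in $S_{\ell-1}$ one at a time, and put $u$ in $S_\ell$ if $\hat f(u)\ge2\eta$. If $|S_\ell|$ ever exceeds $n/\eta$, stop and return the empty list.
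3. Return $\{(v,\hat f(v)):v\in S_L\}$.

---

### 4.4 Privacy, Running Time and Processing Memory

*Proof of Theorem 3.1.* **Privacy.** Whatever the item and the public randomness, each value of $y_i$ has probability $1/(e^\epsilon+1)$ or $e^\epsilon/(e^\epsilon+1)$. The user sends nothing else.

**Running time.** A user evaluates one hash function from $bL=O(\log d)$ bits to $\log m=O(\log n)$ bits, computes one inner product, and tosses one biased coin.

The server keeps a vector of length $m$ for each pair $(\ell,j)$. When $y_i$ arrives, it is added to coordinate $r_i$ of vector $(\ell_i,j_i)$. Afterwards, $2tL$ Hadamard transforms turn these vectors into the counters. The search makes at most $L\cdot(n/\eta)\cdot|\Sigma|\le 2Ln$ queries, each of which evaluates $2t$ hash functions and sorts $2t$ numbers. The total is $\tilde O(n)$.

**Processing memory.** A user stores her item, her indices and one hash function. The server stores $2tLm$ integers of absolute value at most $n$, the $2t$ hash functions, and two lists of $O(\sqrt n)$ strings with their estimates. The total is $\tilde O(\sqrt n)$. $\square$

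### 4.5 Utility Guarantees

The following lemma is the main step.

**Lemma 4.1.** *Fix $\ell\in[L]$ and $u\in\Sigma^\ell$. With probability at least $1-2^{-t}$,*
$$|\hat f(u)-f(u)|\le 7a_\epsilon\sqrt{nt/p_\ell}.$$

*Proof.* Write $p=p_\ell$, and let $J$ range over the $t$-element subsets of $[2t]$. There are at most $4^t$ of them, and
$$\hat f(u)=\min_J X_J,\qquad\text{where}\quad X_J=\frac{2a_\epsilon}{p}\sum_{j\in J}T_{\ell,j}[h_j(u)].$$
Let $C_j\ge0$ be the number of users $i$ that collide with $u$ in row $j$, meaning that $v_i[1:\ell]\ne u$ and $h_j(v_i[1:\ell])=h_j(u)$.

**Every $X_J$ is close to its mean.** Fix the hash functions and a set $J$. Then $X_J=\frac{2a_\epsilon}{p}\sum_{i=1}^nY_i$, where
$$Y_i=\mathbf 1[\ell_i=\ell,\ j_i\in J]\cdot y_i\,W_{r_i,h_{j_i}(u)} .$$
The $Y_i$ are independent, because $Y_i$ depends only on $(\ell_i,j_i,r_i)$ and the coin of user $i$. They satisfy $|Y_i|\le1$ and $\mathbb E[Y_i^2]=p/2$. By (1),
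$$\mathbb E[Y_i]=\frac{p}{2t}\sum_{j\in J}\frac{\mathbf 1[h_j(v_i[1:\ell])=h_j(u)]}{a_\epsilon},\qquad\text{so}\qquad \mathbb E[X_J]=f(u)+\frac1t\sum_{j\in J}C_j .$$
Apply Lemma 2.2 with $V=np/2$ and $\alpha=3\sqrt{npt}$, noting that $\alpha\le 2V$ by (3), and take a union bound over $J$. Except with probability $4^t\cdot2e^{-9t/2}\le4^{-t}$,
$$\Big|X_J-f(u)-\frac1t\sum_{j\in J}C_j\Big|\le6a_\epsilon\sqrt{nt/p}\qquad\text{for all }J. \tag{4}$$
This probability bound holds for every choice of the hash functions, and hence also unconditionally.

**Some $J$ has few collisions.** Each $C_j$ depends only on $h_j$, so the $C_j$ are independent. By universality $\mathbb E[C_j]\le n/m\le\sqrt n/16$, and Markov's inequality gives $\Pr[C_j>\sqrt n]\le1/16$. The probability that $t$ or more rows have $C_j>\sqrt n$ is therefore at most $4^t\cdot16^{-t}=4^{-t}$. Otherwise there is a set $J^*$ of $t$ rows that all have $C_j\le\sqrt n$.

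With probability at least $1-2\cdot4^{-t}\ge1-2^{-t}$, inequality (4) holds and $J^*$ exists. Using (4) for every $J$ in the lower bound, and for $J^*$ in the upper bound, we get
$$f(u)-6a_\epsilon\sqrt{nt/p}\ \le\ \min_JX_J\ \le\ X_{J^*}\ \le\ f(u)+\sqrt n+6a_\epsilon\sqrt{nt/p}.$$
The lemma follows because $\sqrt n\le a_\epsilon\sqrt{nt/p}$. $\square$

*Proof of Theorem 3.2.* Let $U$ be the set of strings of length $1,\dots,L$ whose parent has positive frequency. This set is determined by the data, and does not depend on the course of the search. At most $N$ strings of each length have positive frequency, so by (3),
$$|U|\le LN|\Sigma|\le N^3\le\beta\, 2^t.$$
By Lemma 4.1, a union bound, (2) and $7\sqrt2<10$, the following holds with probability at least $1-\beta$. Every $u\in U$ is estimated to within $\eta$, and every $u\in U$ of length $L$ is estimated to within $10a_\epsilon\sqrt{nt}$. Assume this event.

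We show by induction on $\ell$ that the search does not stop early, and that
$$\{u\in\Sigma^\ell:f(u)\ge3\eta\}\ \subseteq\ S_\ell\ \subseteq\ \{u\in\Sigma^\ell:f(u)\ge\eta\}.$$
This holds for $\ell=0$ because $f(\perp)=n\ge\eta$. Suppose that it holds for $\ell-1$. Then every string examined at level $\ell$ lies in $U$. A string that is kept has $f(u)\ge2\eta-\eta=\eta$, so at most $n/\eta$ strings are kept. A string with $f(u)\ge3\eta$ has its parent in $S_{\ell-1}$. It is therefore examined, and it is kept because $\hat f(u)\ge3\eta-\eta=2\eta$.

The case $\ell=L$ gives items 1 and 2. Item 3 holds because $S_L\subseteq U$. $\square$

## A Missing Proofs for Section 2

Both facts are standard.

### A.1 Proof of Lemma 2.2

For $|x|\le1$ we have $e^x\le1+x+x^2$. Hence, for $|\lambda|\le1$,
$$\mathbb E[e^{\lambda Y_i}]\le 1+\lambda\mathbb E[Y_i]+\lambda^2\mathbb E[Y_i^2]\le\exp\big(\lambda\mathbb E[Y_i]+\lambda^2\mathbb E[Y_i^2]\big).$$
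By independence, $\mathbb E[e^{\lambda(Y-\mathbb EY)}]\le e^{\lambda^2V}$. Markov's inequality with $\lambda=\pm\alpha/(2V)$ bounds each tail by $e^{-\alpha^2/(4V)}$. $\square$

### A.2 A Universal Hash Function

We use convolution hashing [7]. Draw uniform bits $z_1,\dots,z_{k+\log m}$, and let bit $s$ of $h(x)$ be $\sum_{q=1}^k z_{s+q}x_q \bmod 2$, for $s\in[\log m]$. The description length and evaluation time are as claimed.

Let $x\ne0$, and let $q$ be its last nonzero position. Bit $s$ of $h(x)$ is $z_{s+q}$ plus a function of the $z$'s with smaller indices, and those $z$'s also determine bits $1,\dots,s-1$. Hence $h(x)$ is uniform. By linearity, $\Pr[h(x)=h(x')]=\Pr[h(x\oplus x')=0]=1/m$ for all $x\ne x'$. $\square$
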